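# Exact tail asymptotics and total variation approximations for heavy-tailed Max-Weight networks and other nonexpansive Markov chains in steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary law of a multidimensional Markov chain that has a stable nonexpansive fluid limit and is driven by independent regularly varying sources. A large value of such a chain may require several suitably timed big jumps. Under a deterministic noncriticality condition we obtain exact tail asymptotics, whatever the number of jumps, and we approximate the conditioned stationary path in total variation. The main application is Max-Weight scheduling with any number of queues and any finite set of schedules. Two further results, for arrivals of finite variance, hold at every stable load, critical or not. The first characterizes the queues whose moments are all finite. The second gives the tail index of each queue when the capacity region is a polymatroid.

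## 1. Introduction

This paper describes how a stable Markov chain with regularly varying input reaches a distant set in steady state. The dynamics may be discontinuous and non-monotone, and the set may be out of reach of any single big jump. We find the exact asymptotics of the stationary probability of the set, together with an explicit approximation of the conditioned path. Our main example is a queueing network under the Max-Weight policy [19].

Blanchet and Liu [2] gave such a description for a random walk conditioned to hit a union of half-spaces, building on [1, 10]. In their problem one jump causes ruin. They proposed Markov models beyond random walks, and queueing systems in particular, as the next step.

In those models several jumps may be needed. Such events are well understood over finite horizons [16, 5] and in some exit problems [21]. Stationary tails are harder, because an excursion much longer than the target level leaves time for further jumps and for Gaussian fluctuations. They have been treated one model at a time: see [22] for on–off sources, [7, 8, 3] for multi-server queues and [9] for a two-node fluid network.

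Under Max-Weight, a queue with light-tailed arrivals can acquire a heavy tail from other queues. Tail asymptotics are known for two queues [11]. For general networks, Markakis, Modiano and Tsitsiklis [13] gave a one-jump criterion for an infinite mean queue length. Sharifnassab and Tsitsiklis [17] showed that several jumps must be considered. They characterized, through jumping fluid models, the queues whose means stay bounded under all small time-varying changes of the arrival rates. To our knowledge, tail asymptotics for general Max-Weight networks have not been obtained, and the necessity half of the criterion in [17] relies on time-varying rates.

Our results involve two deterministic exponents $J^\circ\le J$. The exponent $J$ is the least cost of a collection of jumps that drives the fluid model into the target set. The exponent $J^\circ$ is the least cost when an arbitrarily small perturbation of the drift is also allowed.

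* Theorem 1 places the tail between the powers $J$ and $J^\circ$. When the perturbation is of no help, it gives the exact asymptotics, including the constant.
* Theorem 2 approximates the conditioned stationary path in total variation.
* Theorem 3 shows, for i.i.d. arrivals of finite variance and every stable load, that a Max-Weight queue has all moments finite exactly when $J^\circ=\infty$.
* Theorem 4 treats polymatroid capacity regions. There the exact asymptotics hold off finitely many hyperplanes of arrival rates. With finite variances, the tail index is $\min(J,2J^\circ)$ at every stable load.

Our Lyapunov function is the distance to the set that the perturbed fluid model can reach. This function, and a jump threshold that grows with the age of the jump, are ideas of [17]. We use them to obtain a pathwise estimate over the whole past that fails with probability smaller than any prescribed power. The total variation result then follows by comparing likelihood ratios, as in [2]. The exponent $2J^\circ$ comes from the mechanism that Blanchet and Murthy [3] found in the half-loaded two-server queue.

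We do not prove that almost every arrival rate is noncritical for an arbitrary set of schedules. Proposition 2 gives a finite test for a given network and a given collection of jumps. At critical loads we do not obtain constants.

Section 2 contains the assumptions and the statements. Theorems 1 and 2 are proved in Section 3, Theorem 3 in Section 4 and Theorem 4 in Section 5. The Appendix collects the facts on regular variation that we use.

## 2. Problem setup and main results

### 2.1. Problem setup

Fix a norm $\|\cdot\|$ on $\mathbb R^d$ and a closed convex cone $E$. Let $\pi:\mathbb R^d\to E$ be 1-Lipschitz, positively homogeneous and equal to the identity on $E$. Write $q\oplus y=\pi(q+y)$.

We consider a chain $Q_n=G(Q_{n-1},\xi_n)$ on a Borel subset of $E$. The innovations $\xi_n=(X_n^1,\dots,X_n^r,U_n)$ are i.i.d., and their $r+1$ components are independent. We fix any stationary version $(Q_n,\xi_n)_{n\in\mathbb Z}$ in which $\xi_{n+1}$ is independent of everything up to time $n$.

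**Assumption 1.** Each $X^i$ takes values in a closed cone $K_i\subset\mathbb R^d$ and is regularly varying with index $\alpha_i>1$. That is, $F_i(b)=P(\|X^i\|>b)$ is regularly varying with index $-\alpha_i$, and $P(X^i\in b\,\cdot)/F_i(b)\to\mu_i$ weakly outside every ball around $0$.

**Assumption 2.** There is a function $\zeta(U)$ with finite moments of all orders such that
$$\|G(q,\xi)-q\oplus X^1\oplus\dots\oplus X^r\|\le\zeta(U),$$
where the operations are performed from left to right.

**Assumption 3.** There are a semigroup $(\varphi_t)_{t\ge0}$ on $E$ and constants $L,c_0>0$ such that:

1. $\|\varphi_t(q)-\varphi_t(q')\|\le\|q-q'\|$, $\ \|\varphi_t(q)-q\|\le Lt$, and $\varphi_{ct}(cq)=c\varphi_t(q)$ for $c>0$;
2. $\varphi_t(q)=0$ whenever $\|q\|\le c_0t$;
3. $\sup_qE_q\|Q_n-\varphi_n(q)\|=o(n)$ as $n\to\infty$.

Let $f:E\to\mathbb R$ be Lipschitz and positively homogeneous of degree one. We study the event $\{f(Q_0)>b\}$ as $b\to\infty$. In the proofs we rescale $f$ to be 1-Lipschitz. The letters $c,C$ denote positive constants that may change from line to line.

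**Remark 1.** The ruin problem of [2] is a special case. Let $S_n$ be their walk, with increments $Y_n$, and let $\{y:v_j^Ty>a_j\}$ be their half-spaces. Take $r=1$, $\pi(x)=x^+$, $X_n^1=(v_j^TY_n)_j$ and $Q_n=(Q_{n-1}+X^1_n)^+$. After time reversal, $Q_0=(\sup_nv_j^TS_n)_j$, and ruin is the event $\{\max_jQ_{0,j}/a_j>b\}$.

### 2.2. Elements of the approximations and main results

#### 2.2.1. Fluid paths with jumps

Let $\varepsilon\ge0$ and $k\in\mathbb Z_+^r$. An *$(\varepsilon,k)$-path* starts at $0$ and makes finitely many moves of two kinds.

* A *flow move* of duration $t$ takes $q$ to $\varphi_t(q')$, for some $q'\in E$ with $\|q'-q\|\le\varepsilon t$.
* A *jump of type $i$* takes $q$ to $q\oplus y$, for some $y\in K_i$. At most $k_i$ such jumps are allowed.

Let $R_k^\varepsilon$ be the set of endpoints of these paths. The *cost* of $k$ is $|k|_\alpha=\sum_ik_i(\alpha_i-1)$.

**Definition 1.** The vector $k$ is *effective* if some $(0,k)$-path ends in $\{f>0\}$ and has, for each $i$, exactly $k_i$ jumps of type $i$, all in $\operatorname{supp}\mu_i$. It is *harmless* if $f\le0$ on $R_k^\varepsilon$ for some $\varepsilon>0$. With $\inf\emptyset=\infty$, put
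$$J=\inf\{|k|_\alpha:k\text{ is effective}\},\qquad J^\circ=\inf\{|k|_\alpha:k\text{ is not harmless}\}.$$
We call $f$ *noncritical* if $J<\infty$ and every $k$ with $|k|_\alpha\le J$ is effective or harmless. We write $\mathcal K$ for the finite set of effective vectors of cost $J$.

A *configuration* $\omega$ is a finite set of triples $(t,i,y)$ with $t\ge0$, $y\in K_i$ and distinct pairs $(t,i)$. The triple stands for a jump $y$ of type $i$ at time $-t$, and $t$ is its *age*. Let $k(\omega)$ count the jumps of each type, and let $\operatorname{age}(\omega)$ be the largest age, with $\operatorname{age}(\emptyset)=0$.

Let $\Phi(\omega)$ be the state at time $0$ of the path that starts empty, follows $\varphi$, and makes the jumps of $\omega$. Simultaneous jumps are made in increasing order of type. The map $\Phi$ is continuous at configurations with distinct ages. It satisfies $\Phi(c\omega)=c\Phi(\omega)$, where $c\omega$ scales both ages and sizes.

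On configurations with $k(\omega)=k$, define
$$\Lambda_k=\prod_i\frac{(dt\,\mu_i(dy))^{\otimes k_i}}{k_i!},\qquad c_k=\Lambda_k\{f\circ\Phi>1\}.$$
Finally, put $p_i(b)=bF_i(b)$ and $p^k(b)=\prod_ip_i(b)^{k_i}$.

#### 2.2.2. The approximating measure

Let $\Omega_b$ be the set of configurations with integer ages, $k(\omega)\in\mathcal K$ and $f(\Phi(\omega))>b$. Give each configuration the weight $\prod_{(n,i,y)\in\omega}P(X^i\in dy)$, and let $v(b)$ be the total weight of $\Omega_b$.

**Definition 2.** The law $\hat P_b$ of $(Q_n,\xi_n)_{n\in\mathbb Z}$ is obtained as follows. Draw $\omega$ from $\Omega_b$ in proportion to its weight. Run the stationary chain up to time $-\operatorname{age}(\omega)-1$. Then continue the recursion with fresh innovations, except that $X^i_{-n}=y$ for each $(n,i,y)\in\omega$.

#### 2.2.3. The main results

**Theorem 1.** *Let Assumptions 1–3 hold.*

*(i) If $k$ is effective, then $\liminf_{b\to\infty}P(f(Q_0)>b)/p^k(b)>0$. If $J'<J^\circ$, then $P(f(Q_0)>b)=O(b^{-J'})$.*

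*(ii) If $f$ is noncritical, then $0<c_k<\infty$ for $k\in\mathcal K$, and*
$$P(f(Q_0)>b)\sim\sum_{k\in\mathcal K}c_k\prod_{i=1}^r\big(bF_i(b)\big)^{k_i}.$$

**Theorem 2.** *If Assumptions 1–3 hold and $f$ is noncritical, then $v(b)\sim P(f(Q_0)>b)$ and*
$$\sup_B\big|\hat P_b(B)-P(B\mid f(Q_0)>b)\big|\to0,$$
*where $B$ ranges over all events of the two-sided path.*

### 2.3. Max-Weight networks

Let $\mathcal M\subset\mathbb Z_+^d$ be a finite set of schedules, closed under setting coordinates to zero. Put $\mathcal C=\operatorname{conv}\mathcal M$ and $h(x)=\max_{\sigma\in\mathcal M}\langle\sigma,x\rangle$. The queue lengths evolve in $\mathbb Z_+^d$ by
$$Q_n=(Q_{n-1}-\sigma(Q_{n-1}))^++A_n,\qquad \sigma(q)\in\arg\max_{\sigma\in\mathcal M}\langle\sigma,q\rangle .$$
The arrival vectors $A_n$ are i.i.d. with independent coordinates, and their mean $\lambda$ lies in the interior of $\mathcal C$. For $i$ in a nonempty set $H$, the $i$th coordinate is regularly varying with index $\alpha_i>1$. The other coordinates have all moments finite. We use the Euclidean norm $|\cdot|$ and take $f(q)=q_j$ for a fixed queue $j$.

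For $\lambda'\ge0$, let $\varphi^{\lambda'}$ be the flow of $\dot x\in\lambda'-\partial h(x)$. It is well defined and nonexpansive [4], and it preserves $\mathbb R_+^d$. Sharifnassab, Tsitsiklis and Golestani [18, Theorem 2 and Proposition 2] proved that, for every arrival sequence and every $\lambda'\ge0$,
$$|Q_n-\varphi_n^{\lambda'}(Q_0)|\le C\Big(1+|\lambda'|+\max_{m\le n}\Big|\sum_{l=1}^m(A_l-\lambda')\Big|\Big),\tag{1}$$
with $C$ depending only on the network.

Assumptions 1–3 hold with $E=\mathbb R_+^d$, $\pi(x)=x^+$, $\varphi=\varphi^\lambda$, $X^i_n=A_{n,i}\mathbf e_i$ and $K_i=\mathbb R_+\mathbf e_i$ for $i\in H$. Indeed, part 2 of Assumption 3 follows from $h(x)-\langle\lambda,x\rangle\ge c_0|x|$. Part 3 follows from (1) and the law of large numbers. An invariant law exists by Foster's criterion. Theorems 1 and 2 therefore apply to every Max-Weight network.

**Remark 2.** Consider the network of [12], with maximal schedules $(1,1,0)$ and $(0,0,1)$ and $H=\{1\}$. Put $s=(1+\lambda_1+\lambda_2-\lambda_3)/3$ and suppose $\lambda_2>s$. After a jump of size $x$, the fluid level of queue 2 stays at zero for a while. It then rises at rate $\lambda_2-s$ to the height $mx$, and falls at rate $(1-\lambda_2-\lambda_3)/2$, where
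$$m=\frac{\lambda_3(\lambda_2-s)}{(1-\lambda_1+\lambda_3)(s-\lambda_1)}.$$
Theorem 1 gives
$$P(Q_{0,2}>b)\sim\Big(\frac1{\lambda_2-s}+\frac2{1-\lambda_2-\lambda_3}\Big)\frac{m^{\alpha_1}}{\alpha_1-1}\,bF_1(b).$$

The next theorem shows that harmlessness is also necessary when the arrival rates are constant.

**Theorem 3.** *Suppose that every coordinate of $A_n$ has positive and finite variance. Suppose also that, for some $\kappa$, $P(A_{1,i}=n)\ge n^{-\kappa}$ for all $i\in H$ and all large $n$. Then, for every $\lambda$ in the interior of $\mathcal C$, the variable $Q_{0,j}$ has all moments finite if and only if $J^\circ=\infty$. If $J^\circ<\infty$, then $P(Q_{0,j}>b)\ge b^{-C}$ for all large $b$.*

Now suppose that $\mathcal C$ is a polymatroid. This means that $\mathcal C=\{\sigma\ge0:\sigma(B)\le\rho(B)\text{ for all }B\}$, where $\sigma(B)=\sum_{i\in B}\sigma_i$ and $\rho$ is nondecreasing and submodular with $\rho(\emptyset)=0$. Among the supersets of a set $S$, the minimizers of $\Gamma(B)=\rho(B)-\lambda(B)$ form a lattice [20]. Let $O(S)$ be the smallest minimizer and $Z(S)$ the largest. For $S\subset H$, write $|S|_\alpha=\sum_{i\in S}(\alpha_i-1)$.

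**Theorem 4.** *Let $\mathcal C$ be a polymatroid.*

*(i) We have*
$$J=\min\{|S|_\alpha:S\subset H,\ j\in O(S)\},\qquad J^\circ=\min\{|S|_\alpha:S\subset H,\ j\in Z(S)\}.$$
*For $\lambda$ outside finitely many hyperplanes, $O(S)=Z(S)$ for all $S$. Whenever this holds, either $J^\circ=\infty$ or $q_j$ is noncritical.*

*(ii) Suppose that $\alpha_i>2$ for $i\in H$ and that every coordinate of $A_n$ has positive variance. Then, for every $\lambda$ in the interior of $\mathcal C$,*
$$\lim_{b\to\infty}\frac{-\log P(Q_{0,j}>b)}{\log b}=\min(J,2J^\circ).$$

**Remark 3.** Take $d=3$, $\rho(B)=\min(|B|,2)$, $H=\{1\}$, $\alpha_1>2$ and $\lambda_2+\lambda_3=1$. No fluid path with jumps makes queue 3 positive, so $J=\infty$. Its tail index is nevertheless $2(\alpha_1-1)$. The unperturbed fluid model alone therefore cannot determine the tail at every load.

## 3. Total variation approximations and Lyapunov inequalities

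We first show that the distance to $R_k^\varepsilon$ decreases along the flow. We then transfer this property to the chain. After that, Theorems 1 and 2 become statements about finitely many independent jumps.

**Lemma 1.** *For $q\in E$, $t\ge0$ and $y\in K_i$,*
$$\operatorname{dist}(\varphi_t(q),R_k^\varepsilon)\le(\operatorname{dist}(q,R_k^\varepsilon)-\varepsilon t)^+,\qquad \operatorname{dist}(q\oplus y,R^\varepsilon_{k+\mathbf e_i})\le\operatorname{dist}(q,R_k^\varepsilon).$$
*Moreover, $R_0^\varepsilon=\{0\}$ for $\varepsilon\le c_0$.*

*Proof.* Take $x\in R_k^\varepsilon$ and move it toward $q$ by the distance $\min(\varepsilon t,\|q-x\|)$. The resulting point $x'$ lies in $E$. Hence $\varphi_t(x')\in R_k^\varepsilon$, and $\|\varphi_t(q)-\varphi_t(x')\|\le(\|q-x\|-\varepsilon t)^+$. The second inequality holds because $\pi$ is 1-Lipschitz. The last claim is part 2 of Assumption 3. ∎

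For $b,\delta>0$, define the configuration of *big jumps*
$$\omega_{b,\delta}=\{(n,i,X^i_{-n}):n\ge0,\ \|X^i_{-n}\|>\delta(b+n)\}.$$
It is almost surely finite.

### 3.1. A pathwise estimate over the whole past

**Proposition 1.** *Let $0<\varepsilon\le c_0$ and $N>0$. There is $\delta_1=\delta_1(\varepsilon,N)>0$ with the following property. For each $\delta\in(0,\delta_1]$, outside an event of probability $O(b^{-N})$, the configuration $\omega=\omega_{b,\delta}$ satisfies*
$$\operatorname{dist}(Q_0,R^\varepsilon_{k(\omega)})\le\varepsilon b,\tag{2}$$
$$\|Q_0-\Phi(\omega)\|\le\varepsilon(b+\operatorname{age}(\omega)).\tag{3}$$

*Proof.* Put $\eta=\varepsilon/12$, and choose $\ell$ with $\sup_qE_q\|Q_\ell-\varphi_\ell(q)\|\le\eta\ell$. Write $q_m=Q_{-m\ell}$. Block $m\ge1$ consists of the ages $(m-1)\ell\le n<m\ell$. Let $\Theta_m$ be the nonexpansive map that follows $\varphi$ during this block and makes its big jumps at their times. Set
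$$W_m=\|q_{m-1}-\Theta_m(q_m)\|,\qquad V_m=\|q_{m-1}-\varphi_\ell(q_m)\|.$$

*Step 1: the cumulative error.* We claim that, outside an event of probability $O(b^{-N})$,
$$\sum_{m\le M}W_m\le3\eta(b+M\ell)\qquad\text{for all }M\ge1.\tag{4}$$

By Lemma 5 in the Appendix, we may assume that there are at most $N_0$ big jumps, where $N_0$ does not depend on $\delta$. We may also assume that $\zeta(U_{-n})\le\delta(b+n)$ for all $n\ge0$.

Compare both $q_{m-1}$ and $\Theta_m(q_m)$ with the point obtained from $q_m$ by making only the big jumps of the block. Each omitted operation moves a point by at most its size, and the retained operations are nonexpansive. So, for $m\le M$ and large $b$,
$$W_m\le L\ell+(r+1)\ell\delta(b+M\ell)\le y:=(r+2)\ell\delta(b+M\ell).$$
In a block without big jumps, $W_m=V_m$. Therefore
$$\sum_{m\le M}W_m\le\sum_{m\le M}(V_m\wedge y)+N_0y.\tag{5}$$

We bound the sum on the right by the truncation argument of Fuk and Nagaev [14]. Fix $p\in(1,2]$ with $p<\min_i\alpha_i$. Given the past up to time $-m\ell$, the variable $V_m$ has mean at most $\eta\ell$ and $p$th moment at most a constant $C_1$. Define $s$ by $e^{sy}=y^p/M$. Since $y^p/M\ge c(b+M)^{p-1}$, we have $s>0$ for large $b$.

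For $0\le z\le y$ we have $e^{sz}\le1+sz+(z/y)^pe^{sy}$. Thus the conditional mean of $e^{s(V_m\wedge y)}$ is at most $\exp(s\eta\ell+C_1/M)$. Successive conditioning and Markov's inequality give
$$P\Big(\sum_{m\le M}(V_m\wedge y)>2\eta(b+M\ell)\Big)\le e^{C_1-s\eta(b+M\ell)}\le C(b+M)^{-(p-1)\eta/((r+2)\ell\delta)}.$$
Choose $\delta_1$ so small that this power exceeds $N+1$ and that $N_0(r+2)\ell\delta_1\le\eta$. Summing over $M$ and using (5) proves (4).

*Step 2: the distance.* Let $k(m)$ count the big jumps of age at least $m\ell$, and put $D_m=\operatorname{dist}(q_m,R^\varepsilon_{k(m)})$. Lemma 1 gives
$$D_{m-1}\le(D_m-\varepsilon\ell)^++W_m.$$
Iterating from $M$ down to $M_0$ shows that $D_{M_0}$ is at most the larger of
$$\|q_M\|+\sum_{M_0<m\le M}W_m-\varepsilon(M-M_0)\ell\qquad\text{and}\qquad\max_{M_0<l\le M}\Big(\sum_{M_0<m\le l}W_m-\varepsilon(l-M_0-1)\ell\Big).$$
By stationarity, $\|q_M\|/M\to0$ in probability, hence almost surely along a subsequence. On the event (4), the first quantity then tends to $-\infty$ along that subsequence. Bounding the second by (4), we obtain
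$$D_{M_0}\le3\eta(b+M_0\ell)+\varepsilon\ell\qquad\text{for all }M_0\ge0.\tag{6}$$
The case $M_0=0$ gives (2) for large $b$.

For (3), let $M_0$ be the least integer with $M_0\ell>\operatorname{age}(\omega)$. Then $D_{M_0}=\|q_{M_0}\|$ and $\Phi(\omega)=\Theta_1\circ\dots\circ\Theta_{M_0}(0)$. By (4) and (6),
$$\|Q_0-\Phi(\omega)\|\le\|q_{M_0}\|+\sum_{m\le M_0}W_m\le6\eta(b+M_0\ell)+\varepsilon\ell.$$
This is at most $\varepsilon(b+\operatorname{age}(\omega))$ once $b\ge4\ell$. ∎

### 3.2. Proofs of Theorems 1 and 2

*Proof of Theorem 1(i).* Let $k$ be effective. By continuity and scaling, there is an open set $B$ of configurations with $\Lambda_k(B)>0$ on which $f\circ\Phi>2$, the ages are below some $T$, and the sizes are bounded away from zero.

Apply (3) with $\varepsilon(1+T)\le1$, $N>|k|_\alpha$ and $\delta$ small. Outside the exceptional event, $\omega_{b,\delta}/b\in B$ implies $f(Q_0)>b$. Lemma 5(b) now gives the lower bound.

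Next let $0\le J'<J^\circ$. The finitely many $k$ with $|k|_\alpha\le J'$ are harmless with a common $\varepsilon\le\min(1,c_0)$. By (2), outside the exceptional event, $f(Q_0)>b$ forces $|k(\omega_{b,\delta})|_\alpha>J'$. Lemma 5(a) gives the upper bound. ∎

From now on $f$ is noncritical. Choose $\varepsilon_0\le\min(1,c_0)$ such that $f\le0$ on $R_k^{\varepsilon_0}$ for every $k\notin\mathcal K$ with $|k|_\alpha\le J$. Fix $N>J$ and put $\delta_0=\min(\varepsilon_0,\delta_1(\varepsilon_0,N))$.

**Lemma 2.** *If $k(\omega)\in\mathcal K$ and $f(\Phi(\omega))>b$, then every $(t,i,y)\in\omega$ satisfies $\|y\|>\delta_0(b+t)$.*

*Proof.* Suppose that one jump violates the inequality. Regard it as a displacement of size at most $\|y\|$, and apply Lemma 1 to the rest of the path. This gives
$$\operatorname{dist}(\Phi(\omega),R^{\varepsilon_0}_{k(\omega)-\mathbf e_i})\le(\|y\|-\varepsilon_0t)^+\le b.$$
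Since $k(\omega)-\mathbf e_i$ has cost less than $J$, we get $f(\Phi(\omega))\le b$, a contradiction. ∎

*Proof of Theorem 1(ii) and Theorem 2.* Let $k\in\mathcal K$. By Lemma 2 with $b=1$, the set $\{f\circ\Phi>1\}$ lies in the set $\mathcal D_{\delta_0}$ of the Appendix, so $c_k<\infty$. The proof of (i) shows that $c_k>0$. Scaling gives $\Lambda_k\{f\circ\Phi>s\}=c_ks^{-J}$, and hence $\Lambda_k\{f\circ\Phi=1\}=0$.

Put
$$\mathcal A_b=\{f(Q_0)>b\},\qquad\mathcal B_b=\{\omega_{b,\delta_0}\in\Omega_b\},\qquad w(b)=\sum_{k\in\mathcal K}c_kp^k(b).$$
The function $w$ is regularly varying with index $-J$. Lemma 5(b) gives $P(\mathcal B_b)\sim w(b)$. We show that
$$P(\mathcal A_b\triangle\mathcal B_b)=o(w(b)).\tag{7}$$

Fix $T>0$, $\varepsilon\le\varepsilon_0$ and $\delta\le\min(\delta_0,\delta_1(\varepsilon,N))$. Discard the exceptional events of Proposition 1 for $(\varepsilon_0,\delta_0)$ and for $(\varepsilon,\delta)$. Discard also the event $|k(\omega_{b,\delta})|_\alpha>J$. By Lemma 5(a), the discarded probability is $o(w(b))$.

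If $k(\omega_{b,\delta_0})\notin\mathcal K$, then $\mathcal B_b$ does not occur, and by (2) neither does $\mathcal A_b$. If $k(\omega_{b,\delta_0})\in\mathcal K$, then $\omega_{b,\delta}=\omega_{b,\delta_0}$, because any further jump would raise the cost above $J$. In that case (3) shows that $\mathcal A_b$ and $\mathcal B_b$ can differ only if $\omega_{b,\delta_0}/b$ belongs to
$$\{\operatorname{age}\ge T\}\cup\{|f\circ\Phi-1|\le\varepsilon(1+T)\}.$$
The $\Lambda_k$-measure of the part of this set in $\mathcal D_{\delta_0}$ tends to zero as $\varepsilon\to0$ and then $T\to\infty$. Lemma 5(b) therefore proves (7), and Theorem 1(ii) follows.

Now let $N_b$ be the number of subsets of $\{(n,i,X^i_{-n}):n\ge0,\ i\le r\}$ that belong to $\Omega_b$. Conditioning finitely many of the $X^i_{-n}$ on their values affects neither the other innovations nor the earlier states. Consequently,
$$EN_b=v(b),\qquad\frac{d\hat P_b}{dP}=\frac{N_b}{v(b)}.$$

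By Lemma 2, every subset counted by $N_b$ is contained in $\omega_{b,\delta_0}$. So $N_b\le2^{|\omega_{b,\delta_0}|}$ always, and $N_b=1_{\mathcal B_b}$ when $\omega_{b,\delta_0}$ has cost at most $J$. Lemma 5(a) and (7) give $E|N_b-1_{\mathcal A_b}|=o(w(b))$. It follows that $v(b)\sim w(b)$ and
$$E\Big|\frac{N_b}{v(b)}-\frac{1_{\mathcal A_b}}{P(\mathcal A_b)}\Big|\le\frac{2E|N_b-1_{\mathcal A_b}|}{v(b)}\to0.$$
This proves Theorem 2. ∎

## 4. A converse for Max-Weight networks

To follow a fixed perturbation of the drift for a long time is exponentially unlikely. We show that a perturbed path can be reduced to a bounded number of linear pieces. These pieces can then be placed on separate scales, so that the perturbation is no larger than the ordinary fluctuations of the arrivals.

### 4.1. Reduction to finitely many linear systems

The set $\partial h(x)$ is a face of $\mathcal C$. Let $\operatorname{proj}_F$ denote Euclidean projection onto a face $F$, and define
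$$\mathcal V=\{\lambda-\operatorname{proj}_F\lambda:F\text{ a face of }\mathcal C\},\qquad N_v=\{x\ge0:\langle\lambda-v,x\rangle=h(x)\}\quad(v\in\mathcal V).$$
The set $\mathcal V$ is finite, and each $N_v$ is a polyhedral cone. An *$\varepsilon$-trajectory* is an absolutely continuous path $y$ in $\mathbb R_+^d$ such that, almost everywhere, $\dot y\in\lambda+u-\partial h(y)$ with $|u|\le\varepsilon$.

**Lemma 3.** *(a) Each flow move of an $(\varepsilon,k)$-path is realized by an $\varepsilon$-trajectory with the same endpoints and duration.*

*(b) An $\varepsilon$-trajectory that starts in the closure of $R_k^\varepsilon$ stays there.*

*(c) If $\varepsilon$ is small enough, the time interval of any $\varepsilon$-trajectory splits into at most $|\mathcal V|$ intervals. On each of them, $y\in N_v$ and $|\dot y-v|\le\varepsilon$ for a fixed $v\in\mathcal V$.*

*Proof.* (a) Let the move take $q$ to $\varphi_t(q')$, and put $x(s)=\varphi_s(q')$. On $[0,t)$, solve the inclusion from $y(0)=q$ with
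$$u(s)=\frac{x(s)-y(s)}{t-s}.$$
A solution exists because this is a locally Lipschitz perturbation of a subgradient flow [4]. Monotonicity of $\partial h$ gives $\frac d{ds}|y-x|\le-|y-x|/(t-s)$, so $|y-x|\le\varepsilon(t-s)$. Hence $|u|\le\varepsilon$ and $y(t)=x(t)$. A negative coordinate of $y$ would have positive derivative, so $y\ge0$.

(b) Monotonicity gives $|y(s+\tau)-\varphi_\tau(y(s))|\le\varepsilon\tau$. By Lemma 1, the distance $D$ to $R_k^\varepsilon$ satisfies $D(s+\tau)\le\max(D(s),\varepsilon\tau)$. Iterate this inequality and let $\tau\to0$.

(c) Take $\varepsilon$ smaller than every positive distance from a point $\lambda-v$, $v\in\mathcal V$, to a face of $\mathcal C$. Write $v(x)=\lambda-\operatorname{proj}_{\partial h(x)}\lambda$. Fix $s_0$, and put $F=\partial h(y(s_0))$ and $v=v(y(s_0))$. For $s$ near $s_0$ we have $\partial h(y(s))\subset F$.

The convex function $\Psi(x)=h(x)-\langle\lambda-v,x\rangle$ is nonnegative and vanishes at $y(s_0)$. Write $\dot y=v+u-g$, so that $g\in\partial h(y)-(\lambda-v)=\partial\Psi(y)$. Since $\lambda-v$ is the projection of $\lambda$ onto $F$, we have $\langle g,v\rangle\le0$. The chain rule for convex functions gives, almost everywhere near $s_0$,
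$$\frac d{ds}\Psi(y)=\langle g,v+u-g\rangle\le\langle g,u\rangle-|g|^2.\tag{8}$$

Where $\Psi(y)>0$, the point $\lambda-v$ is not in $\partial h(y)$. There $|g|>\varepsilon$, and the right side of (8) is negative. Thus $\Psi(y)=0$ on a right neighborhood of $s_0$. On that neighborhood $y\in N_v$ and $v(y)=v$. Also, (8) gives $|g|^2\le\langle g,u\rangle$, whence $|\dot y-v|=|u-g|\le\varepsilon$.

At the right end of a maximal interval on which $v(y)=v$, we still have $\lambda-v\in\partial h(y)$. The next value of $v(y)$ is different from $v$, so it has strictly smaller norm. There are therefore at most $|\mathcal V|$ such intervals. ∎

A *word* for $k$ is a sequence of $m\le(1+\sum_ik_i)(1+|\mathcal V|)$ letters from $\mathcal V\cup H$ in which each $i\in H$ occurs at most $k_i$ times. Its cone $\Pi$ consists of the nonnegative vectors $z=(x_l,t_l,w_l)_{l\le m}$, with $x_0=0$, that satisfy the following constraints.

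* If the $l$th letter is $i\in H$, then $x_l-x_{l-1}\in\mathbb R_+\mathbf e_i$ and $t_l=w_l=0$.
* If it is $v\in\mathcal V$, then $x_{l-1},x_l\in N_v$ and $|x_l-x_{l-1}-t_lv|_\infty\le w_l$.

The cone $\Pi$ is polyhedral.

**Proposition 2.** *The vector $k$ fails to be harmless if and only if some word for $k$ has the following property: for every $\varepsilon>0$, its cone contains a point with $x_{m,j}>0$ and $w_l\le\varepsilon t_l$ for all $l$.*

*Proof.* Suppose that $k$ is not harmless. Lemma 3(a) and (c) give such a point for each small $\varepsilon$. There are finitely many words, so one of them serves for every $\varepsilon$.

Conversely, given such a point, each segment from $x_{l-1}$ to $x_l$ in $N_v$ is a $\sqrt d\,\varepsilon$-trajectory. By Lemma 3(b), $x_m$ lies in the closure of $R_k^{\sqrt d\,\varepsilon}$. ∎

For rational data, this condition is a first-order sentence over the reals, so it is decidable. The proof also shows that harmlessness of $k$ is the robust jumping fluid condition of [17] for that collection of jumps.

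### 4.2. Proof of Theorem 3

If $J^\circ=\infty$, all moments are finite by Theorem 1(i). Otherwise, fix a word as in Proposition 2. The constants below do not depend on the large parameter $B$.

*Step 1: separation of scales.* Take $z_n\in\Pi$ with $x_{m,j}>0$ and $w_l\le t_l/n$ for all $l$. Expand $z_n$ in a finite set of generators of $\Pi$. After passing to a subsequence and relabeling,
$$z_n=\sum_{a=1}^Kc_{n,a}g_a,\qquad c_{n,1}\ge\dots\ge c_{n,K}>0.$$
The generators have nonnegative coordinates, and one of them has $x_{m,j}>0$.

If $w_l(g_a)>0$, then $t_l(g_{a'})>0$ for some $a'<a$. Indeed, otherwise $t_l(z_n)\le Cc_{n,a}\le C'w_l(z_n)$, which is false for large $n$.

Now put $z=\sum_aB^{2^{K-a}}g_a\in\Pi$. Its coordinates are at most $B^C$, and they satisfy
$$x_{m,j}\ge cB,\qquad w_l^2\le Ct_l,\qquad t_l=0\ \text{ or }\ t_l\ge cB.\tag{9}$$

*Step 2: a path in discrete time.* We turn $z$ into a sequence $y_0=0,y_1,\dots,y_T=x_m$ with $T\le B^C$.

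A letter $v$ with $t_l>0$ contributes $\lfloor t_l\rfloor$ *regular* steps along its segment, each equal to $(x_l-x_{l-1})/t_l$. One further bounded step then reaches $x_l$. A letter $i$ contributes one step equal to its jump. At most $m$ steps are not regular.

At a regular step,
$$y_{n+1}=y_n+\lambda+u_n-\sigma_n,\qquad\sigma_n\in\mathcal C,\qquad\langle\sigma_n,y_n\rangle=h(y_n).$$
By (9), $|u_n|\le CB^{-1/2}$ and $\sum_n|u_n|^2\le C$.

*Step 3: a change of measure.* Write $A$ for a generic arrival vector. For each $i$, take a nonconstant indicator $1\{A_i>a_i\}$, center it, and divide it by its covariance with $A_i$. Call the resulting bounded vector $\theta(A)$. There is $\beta_0>0$ such that, for $|\beta|\le\beta_0$, the function $1+\langle\beta,\theta(A)\rangle$ is a probability density with values in $[1/2,3/2]$. The tilted law has mean $\lambda+\beta$, a bounded second moment, and relative entropy at most $C|\beta|^2$.

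For a constant $s_*\ge4$ to be chosen, put
$$\Delta_n=Q_n-y_n,\qquad s_n=T-n+s_*,\qquad Y_n=\frac{|\Delta_n|^2}{s_n^2},\qquad\tau=\inf\{n\le T:Y_n>\beta_0^2/16\}.$$
Define a law $\tilde P$ as follows. The state $Q_0$ has the stationary law conditioned on a fixed ball of positive probability. For $n<\tau$ we modify the law of $A_{n+1}$ in two cases.

* At a regular step, tilt it with $\beta_n=u_n-2\Delta_n/s_n$. For large $B$ we have $|\beta_n|\le\beta_0$.
* At a jump $a\mathbf e_i$, condition on $A_{n+1,i}=\lceil a\rceil+n_0$, where $n_0$ is a large constant.

All other arrivals keep their original law.

Let $D_n=\min(Q_n,\sigma(Q_n))$ be the departure vector. Then $\langle Q_n,D_n\rangle\ge h(Q_n)-C$ and $\langle y_n,D_n\rangle\le h(y_n)$. At a regular step these inequalities give $\langle\Delta_n,\sigma_n-D_n\rangle\le C$. Since
$$\Delta_{n+1}-\Delta_n=(A_{n+1}-\lambda-u_n)+(\sigma_n-D_n),$$
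we obtain, on $\{n<\tau\}$,
$$\tilde E[|\Delta_{n+1}|^2\mid\mathcal F_n]\le(1-4/s_n)|\Delta_n|^2+C.$$
At the other steps the bound is $2|\Delta_n|^2+C$.

Thus $\tilde EY_{(n+1)\wedge\tau}\le\kappa_n\tilde EY_{n\wedge\tau}+Cs_{n+1}^{-2}$, where $\kappa_n=1$ at regular steps and $\kappa_n=8$ otherwise. It follows that
$$\tilde EY_{n\wedge\tau}\le8^m\Big(\tilde EY_0+C\sum_{l=1}^ns_l^{-2}\Big)\le\frac C{s_n},\tag{10}$$
with $C$ independent of $s_*$.

By (10) at $n=T$ and Markov's inequality, we can fix $s_*$ so that $\tilde P(\tau\le T)\le1/2$. On the complementary event, $Q_{T,j}\ge cB-\beta_0s_*/4>cB/2$ for large $B$.

Each conditioning on a jump costs at most $C\log B$ in relative entropy, by the lower bound on the point probabilities. So (10) bounds the relative entropy $\mathcal H$ of $\tilde P$ with respect to $P$ by
$$C\log B+C\sum_{n<T}\big(|u_n|^2+\tilde EY_{n\wedge\tau}\big)\le C\log B.$$
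For any event $\mathcal E$, the entropy inequality gives $P(\mathcal E)\ge\exp\{-(\mathcal H+\log2)/\tilde P(\mathcal E)\}$. Hence $P(Q_{T,j}>cB/2)\ge B^{-C}$, and stationarity completes the proof. ∎

## 5. The tail index at every load for polymatroids

For a polymatroid, $h(x)=\int_0^\infty\rho(\{i:x_i>s\})\,ds$ [6]. In particular, $h$ is submodular. Moreover, if $x\ge0$ and $\sigma\in\partial h(x)$, then $\sigma(B)=\rho(B)$ for each level set $B=\{i:x_i>s\}$, $s\ge0$. We write $\mathbf 1_S$ for the indicator vector of $S$ and $\mathbf 1$ for the vector of ones.

**Lemma 4.** *(a) For $\lambda'\ge0$ and $\varepsilon\ge0$,*
$$|(\varphi_t^{\lambda'}(q)-\varphi_t^{\lambda'+\varepsilon\mathbf 1}(q'))^+|\le(|(q-q')^+|-\varepsilon t)^+.$$

*(b) There are $t_0>0$ and vectors $g^S(\varepsilon)$ such that, for all small $\varepsilon\ge0$ and all $M>0$,*
$$\varphi_t^{\lambda+\varepsilon\mathbf 1}(M\mathbf 1_S)=M\mathbf 1_S+tg^S(\varepsilon),\qquad0\le t\le t_0M.$$
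*Let $i\notin S$. Then $g_i^S(0)>0$ if $i\in O(S)$, and $g_i^S(0)=0$ otherwise. For small $\varepsilon>0$, $g_i^S(\varepsilon)\ge c\varepsilon$ if $i\in Z(S)$, and $g_i^S(\varepsilon)=0$ otherwise.*

*(c) If $S'\subset S$, then $O(Z(S')\cup S)\subset Z(S')\cup O(S)$.*

*Proof.* (a) Let $\sigma\in\partial h(x)$, $\sigma'\in\partial h(x')$ and $z=(x-x')^+$. Then
$$h(x\wedge x')\ge h(x)-\langle\sigma,z\rangle,\qquad h(x\vee x')\ge h(x')+\langle\sigma',z\rangle.$$
Adding these and using submodularity gives $\langle\sigma-\sigma',z\rangle\ge0$. Along the two flows, therefore, $\frac12\frac d{dt}|z|^2\le-\varepsilon\langle\mathbf 1,z\rangle\le-\varepsilon|z|$.

(b) Let $F=\partial h(\mathbf 1_S)$, $\lambda'=\lambda+\varepsilon\mathbf 1$, $\sigma=\operatorname{proj}_F\lambda'$ and $g=g^S(\varepsilon)=\lambda'-\sigma$. The point $\sigma$ maximizes $\langle\cdot,g\rangle$ over $F$. So $\sigma\in\partial h(\mathbf 1_S+tg)$ for $t\le t_0$, uniformly in small $\varepsilon$. This proves the formula for the flow.

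Put $O=S\cup\{i:g_i>0\}$. Then $g=0$ off $O$, and $\sigma(O)=\rho(O)$ because $O$ is the support of $\mathbf 1_S+tg$ for small $t>0$. For $B\supset S$,
$$\rho(B)-\lambda'(B)\ge-g(B)\ge-g(O)=\rho(O)-\lambda'(O).$$
The second inequality is strict unless $B\supset O$. Hence $O$ is the smallest minimizer of $\Gamma(B)-\varepsilon|B|$ over $B\supset S$. This minimizer is $O(S)$ for $\varepsilon=0$ and $Z(S)$ for small $\varepsilon>0$. Finally, $g^S(\varepsilon)$ is continuous and piecewise affine in $\varepsilon$, which gives the bound $c\varepsilon$.

(c) Put $O=O(S)$ and $Z=Z(S')$. Since $O\cap Z\supset S'$, we have $\Gamma(Z)\le\Gamma(O\cap Z)$. Submodularity then gives $\Gamma(O\cup Z)\le\Gamma(O)$. So $O\cup Z$ minimizes $\Gamma$ over the supersets of $S$, and therefore also over the supersets of $S\cup Z$. It must contain $O(S\cup Z)$. ∎

### 5.1. Proof of Theorem 4(i)

Consider an $(\varepsilon,k)$-path, and let $S$ be the support of $k$. For $M$ large enough, the path lies below $M\mathbf 1_S+tg^S(\varepsilon)$ at elapsed time $t$. Flow moves preserve this bound by Lemma 4(a), and jumps affect only coordinates in $S$. Hence, for all small $\varepsilon>0$ and all $k$ with support $S$,
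$$R_k^0\subset\{q:q_i=0\text{ for }i\notin O(S)\},\qquad R_k^\varepsilon\subset\{q:q_i=0\text{ for }i\notin Z(S)\}.\tag{11}$$

Conversely, start from $\mathbf 1_S$. Lemma 4(b) shows that $k$ is effective if $j\in O(S)$. Together with Lemma 3(b), it shows that $k$ is not harmless if $j\in Z(S)$. The formulas for $J$ and $J^\circ$ follow, as does the claim about noncriticality. Finally, $O(S)=Z(S)$ for all $S$ unless $\Gamma(B)=\Gamma(B')$ for some $B\ne B'$. These equations define finitely many hyperplanes. ∎

### 5.2. Proof of Theorem 4(ii)

By Theorem 1(i), we may assume that $J^\circ<\infty$.

*Lower bound.* Theorem 1(i) gives the bound $b^{-J+o(1)}$. To obtain $b^{-2J^\circ+o(1)}$, take $S\subset H$ with $j\in Z(S)$ and $|S|_\alpha=J^\circ$. We may assume that $j\notin S$, since otherwise $J=J^\circ$.

Put $T=\lceil b^2\rceil$. With probability $b^{-2J^\circ+o(1)}$, every queue in $S$ receives more than $MT$ arrivals in some slot of $(-2T,-T]$. For a large constant $M$, this implies $Q_{-T}\ge(T/t_0)\mathbf 1_S$.

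Let $\varepsilon=K/\sqrt T$, where $K$ is a constant. Consider the independent event that the partial sums of $A_n-\lambda-\varepsilon\mathbf 1$ over $(-T,0]$ stay within $\sqrt T$ of the origin. By Donsker's theorem its probability is bounded away from zero. On both events, (1) and Lemma 4 give
$$Q_{0,j}\ge Tg_j^S(\varepsilon)-C\sqrt T\ge(cK-C)\sqrt T,$$
and this exceeds $b$ if $K$ is large.

*Upper bound.* Fix a small $\eta>0$ and a large $N$. Put $a=b^{1-\eta}$ and $T_*=\lfloor b^{2-3\eta}\rfloor$. Choose $\varepsilon\le\min(1,c_0)$ as in (11), and then a small $\delta$. For $n\ge0$, let
$$S_n=\{i\in H:A_{-m,i}>\delta(a+m-n)\text{ for some }m\ge n\}.$$
Call a pair $(m,i)$, with $m\ge0$ and $i\in H$, *marked* if $A_{-m,i}>\delta(a+(m-T_*)^+)$. Let $\tilde A$ be the arrival sequence with the marked entries replaced by zero. Outside an event of probability $O(b^{-N})$, the following three statements hold.

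1. For all $n\le T_*$ and $i\notin Z(S_n)$, we have $Q_{-n,i}\le a$. This follows from (11) and from (2), applied at level $a$ and at each time $-n$.
2. There are at most $N_0$ marked pairs, for a constant $N_0$. The marks are independent and their expected number is $O(b^{-\eta})$, because $\alpha_i>2$.
3. For all $n\le T_*$, we have $|\sum_{m<n}(\tilde A_{-m}-\lambda)|\le b^{1-\eta/2}$. To see this, truncate the light-tailed coordinates at $\delta a$ as well. The total bias is $O(T_*/a)$, and Bennett's inequality applies because $T_*/(ab^{1-\eta/2})\to0$ and $b^{1-\eta/2}/a=b^{\eta/2}$.

We work on this event. Let $\tau=\inf\{n\ge0:j\notin Z(S_n)\}$ and $S=\bigcup_{n\le\tau}S_n$.

*First claim: if $\tau\le T_*$ and $j\notin O(S)$, then $Q_{0,j}\le b$ for large $b$.*

Put $Z=Z(S_\tau)$. Then $j\notin Z$, so $j\notin O(Z\cup S)$ by Lemma 4(c). Let
$$y(t)=M\mathbf 1_{Z\cup S}+tg^{Z\cup S}(0).$$
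Take $M$ so large that $y$ is a fluid path on $[0,\tau]$ whose coordinates in $Z\cup S$ exceed all the queue lengths during $[-\tau,0]$. Note that $y_j\equiv0$.

Consider $D_n=|(Q_{-n}-y(\tau-n))^+|$. Statement 1 gives $D_\tau\le Ca$. Over a stretch of slots with no marked pair, this quantity increases by at most $Cb^{1-\eta/2}$, by (1), statement 3 and Lemma 4(a). Every marked pair of age less than $\tau$ has its queue in $S$. So the same bound holds for a single slot that contains a marked pair. Statement 2 now gives $Q_{0,j}\le D_0\le Cb^{1-\eta/2}$, which proves the claim.

*Second claim: if $1\le T\le\min(\tau,T_*)$, then there is $S^*\subset S$ with $j\in Z(S^*)$ such that each $i\in S^*$ satisfies*
$$A_{-m,i}>c(T+m)\quad\text{for some }m\ge0.\tag{12}$$

For $n<T$, membership in $S_n$ is always caused by a marked pair. Each such pair acts on an interval of values of $n$. These intervals cut $\{0,\dots,T-1\}$ into at most $2N_0+1$ pieces. Let $I$ be a longest piece, and let $S^*$ be the constant value of $S_n$ on $I$. Then $j\in Z(S^*)$, because $n<\tau$ on $I$. For each $i\in S^*$ there is $m\ge\max I$ with
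$$A_{-m,i}>\delta(a+m-\min I)\ge\delta\max(|I|,m-T)\ge c(T+m).$$
This proves the claim.

By Karamata's theorem, the event (12) has probability $O(TF_i(T))$. If $\tau\le2T$, then each $i\in S$ has an arrival with $A_{-m,i}>\delta(a+(m-2T)^+)$. This second event has probability $O((T+a)F_i(a))$. Events concerning different queues are independent, and there are finitely many choices of $S^*$ and $S$.

By the first claim, $Q_{0,j}>b$ implies one of the following three cases.

* We have $\tau>T_*$. The second claim with $T=T_*$ bounds the probability by $b^{-2J^\circ+O(\eta)}$.
* We have $\tau\le b$ and $j\in O(S)$. The probability is at most $b^{-J+O(\eta)}$.
* We have $T\le\tau\le\min(2T,T_*)$ and $j\in O(S)$, for one of $O(\log b)$ dyadic values $T=b^s$ with $1\le s\le2$.

In the last case the probability is at most $b^{-e(s)+O(\eta)}$, where
$$e(s)=s|S^*|_\alpha+\sum_{i\in S\setminus S^*}(\alpha_i-s).$$
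The function $e$ is affine. It satisfies $e(1)=|S|_\alpha\ge J$ and, because $\alpha_i>2$, also $e(2)\ge2|S^*|_\alpha\ge2J^\circ$. So $e(s)\ge\min(J,2J^\circ)$ on $[1,2]$. Letting $\eta\to0$ completes the proof. ∎

## Appendix: Some properties of the big jumps

Let $\mathcal D_\delta$ be the set of configurations all of whose jumps satisfy $\|y\|>\delta(1+t)$. For the standard facts on regular variation used below, see [15].

**Lemma 5.** *Fix $\delta>0$.*

*(a) For each $J'\ge0$ there is $\gamma>0$ such that*
$$E\big[2^{|\omega_{b,\delta}|};\ |k(\omega_{b,\delta})|_\alpha>J'\big]=O(b^{-J'-\gamma}).$$
*In particular, $P(|\omega_{b,\delta}|>N_0)=O(b^{-N})$ for $N_0=N/\min_i(\alpha_i-1)$.*

*(b) For each $k$, the restriction of $\Lambda_k$ to $\mathcal D_\delta$ is finite. It is the weak limit of*
$$\frac{P\big(k(\omega_{b,\delta})=k,\ \omega_{b,\delta}/b\in\cdot\big)}{p^k(b)}.$$

*Proof.* Karamata's theorem gives, for $T\ge0$,
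$$\frac1{p_i(b)}\sum_{n\ge Tb}F_i(\delta(b+n))\to\frac{\delta^{-\alpha_i}(1+T)^{1-\alpha_i}}{\alpha_i-1}.\tag{13}$$

(a) By independence and (13),
$$P(k(\omega_{b,\delta})=k)\le\prod_i\frac{(Cp_i(b))^{k_i}}{k_i!}.$$
Let $J''$ be the least cost exceeding $J'$, and choose $\eta>0$ with $(1-\eta)J''>J'$. For large $b$ we have $2Cp_i(b)\le b^{-(1-\eta)(\alpha_i-1)}$. Summing over $k$ bounds the expectation by $e^rb^{-(1-\eta)J''}$.

(b) Consider the measure
$$\frac1{p_i(b)}\sum_{n\ge0}P\big((n/b,X^i/b)\in\cdot\big)$$
on the set $\{(t,y):\|y\|>\delta(1+t)\}$. For $t$ in a bounded interval it converges weakly to $dt\,\mu_i(dy)$, by Assumption 1. The boundary of the set is null because $\mu_i$ charges no sphere. The mass at large $t$ is controlled by (13). So the convergence holds on the whole set, and it passes to finite products.

Tuples with a repeated age have vanishing mass in the limit. The probability that there is no big jump outside a given finite set of pairs $(n,i)$ tends to one, uniformly in that set. These two facts give (b). ∎
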